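\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Rate of convergence and front velocity for an FKPP-type free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free boundary problem
\[
\partial_tU=\tfrac12\partial_x^2U+U\ \text{ for }x>L_t,\qquad U=1\ \text{ for }x\le L_t,\qquad \partial_xU(t,L_t)=0,
\]
which describes the $N$-BBM in the limit of many particles. Berestycki, Penington and Tough identified the initial conditions for which $U(t,L_t+\cdot)$ tends to the minimal travelling wave, and located $L_t$ up to $o(1)$ under an additional tail bound. For every initial condition in this domain of attraction we find the leading correction to the profile and to the velocity $\dot L_t$, and we locate $L_t$ up to $o(1)$ without the additional bound. We deduce necessary and sufficient conditions for convergence at each rate $t^{-\theta}$, $0<\theta\le1$, and in particular prove the conjectured rate $1/t$. For arbitrary initial conditions there need be no limit. We prove that the profile near the boundary is nevertheless, on average, within $O(1/t)$ of the travelling wave with the current speed. This order is optimal, and the constant does not depend on the initial condition.
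\end{abstract}

\tableofcontents

\section{Introduction and main results}

This article concerns the large-time behaviour of the pair $(U,L)$ that solves
\begin{equation}\label{FBP}
\begin{cases}
\partial_tU=\frac12\partial_x^2U+U,& t>0,\ x>L_t,\\
U(t,x)=1,& t>0,\ x\le L_t,\\
\partial_xU(t,L_t)=0,& t>0,\\
U(t,\cdot)\to U_0&\text{in }L^1_{\rm loc}\text{ as }t\to0 .
\end{cases}
\end{equation}
Solutions are classical, and the following assumption is in force throughout.

\begin{assum}\label{ass}
The function $1-U_0$ is the distribution function of a probability measure on $\R$.
\end{assum}

For $c\ge1$, let $\pi_c$ be the continuous function that vanishes on $(-\infty,0]$ and solves $\frac12\pi''+c\pi'+\pi=0$ on $(0,\infty)$ with $\pi'(0+)=2$. For $c\ge\sqrt2$ it is a probability density, and $\Pi_c(x)=\int_x^\infty\pi_c$ is the profile of the travelling wave with speed $c$. The slowest wave is given, for $x\ge0$, by
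\[
\pi_{\min}(x)=2xe^{-\sqrt2x},\qquad \Pi_{\min}(x)=(1+\sqrt2x)e^{-\sqrt2x}.
\]

Berestycki, Penington and Tough \cite[Theorem 1.2]{BPT} proved that $U(t,L_t+\cdot)\to\Pi_{\min}$ uniformly if and only if $L_t/t\to\sqrt2$, and that this happens if and only if
\begin{equation}\label{DA}
\limsup_{x\to\infty}\tfrac1x\log U_0(x)\le-\sqrt2 .
\end{equation}
To state their result on the front position, put
\[
M(y)=1+\int_0^yxe^{\sqrt2x}U_0(x)\,dx\quad\text{for }y\ge0,\qquad M(y)=0\quad\text{for }y<0,
\]
so that $dM$ has a unit atom at $0$. One says that $U_0$ has \emph{finite initial mass} if $M(\infty)<\infty$. By \cite[Theorem 1.3]{BPT}, if
\begin{equation}\label{SE}
U_0(x)\le e^{x^\gamma-\sqrt2x}\quad\text{for some }\gamma<1/2\text{ and all large }x,
\end{equation}
then there is a constant $a$ such that
\begin{equation}\label{Bramson}
L_t=\sqrt2t-\frac3{2\sqrt2}\log t+\frac1{\sqrt2}\log\int e^{-y^2/(2t)}\,dM(y)+a+o(1).
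\end{equation}
If the initial mass is infinite, then $a=-\frac1{\sqrt2}\log\sqrt\pi$. If it is finite, then \eqref{SE} holds automatically.

We make the first of these theorems quantitative on the whole of \eqref{DA}, and we remove \eqref{SE} from the second. We also prove an estimate that needs no hypothesis on the tail.

\subsection{Main results}

Suppose that \eqref{DA} holds. For large $t$ there is exactly one number $\mu(t)\ge-t$ with
\begin{equation}\label{mu}
\mu(t)=-\frac3{2\sqrt2}\log t+\frac1{\sqrt2}\log\left(\frac1{\sqrt\pi}\int e^{-(y-\mu(t))^2/(2t)}\,dM(y)\right).
\end{equation}
The function $\mu$ is smooth and $\mu'(t)\to0$ (Lemma \ref{lem:mu}). Define
\[
\chi(x)=(\pi_{\min}*\pi_{\min})(x)=\tfrac23x^3e^{-\sqrt2x}\mathbf 1_{\{x>0\}}.
\]

\begin{theo}[Velocity and profile]\label{th:rate}
Suppose that $U_0$ satisfies \eqref{DA}. Then, as $t\to\infty$,
\begin{align*}
\dot L_t&=\sqrt2+\mu'(t)+o\big(|\mu'(t)|+t^{-1}\big),\\
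U(t,L_t+x)&=\Pi_{\min}(x)+\mu'(t)\chi(x)+o\big(|\mu'(t)|+t^{-1}\big).
\end{align*}
The second expansion is uniform in $x\in\R$, and remains so after one differentiation in $x$.
\end{theo}

No regularity of the tail is assumed, so we can decide exactly which initial conditions produce a given rate. Write $d(t)=\sup_x|U(t,L_t+x)-\Pi_{\min}(x)|$.

\begin{theo}[Criteria for the rate]\label{th:crit}
Suppose that $U_0$ satisfies \eqref{DA}.
\begin{enumerate}
\item Let $\theta\in(0,1)$ and $\gamma=(2-2\theta)/(2-\theta)$. Then $d(t)=O(t^{-\theta})$ if and only if $U_0(x)\le e^{Cx^\gamma-\sqrt2x}$ for some $C$ and all large $x$.
\item The following are equivalent:
\[
d(t)=O(t^{-1});\qquad \dot L_t=\sqrt2+O(t^{-1});\qquad \ddot L_t=O(t^{-2});\qquad \sup_{y>0}\frac{M(2y)}{M(y)}<\infty .
\]
\item The function $t\,(U(t,L_t+\cdot)-\Pi_{\min})$ converges uniformly if and only if $M$ is regularly varying at infinity. If the index is $\alpha$, then the limit is $\frac{\alpha-3}{2\sqrt2}\chi$, and $t(\dot L_t-\sqrt2)\to\frac{\alpha-3}{2\sqrt2}$.
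\end{enumerate}
\end{theo}

\begin{rmk}\label{rmk:finite}
Finite initial mass gives $\alpha=0$. In that case $\ddot L_t=O(t^{-2})$ and, uniformly in $x\ge0$,
\[
U(t,L_t+x)=\Pi_{\min}(x)-\frac{x^3e^{-\sqrt2x}}{\sqrt2\,t}+o(1/t).
\]
Both the rate $1/t$ and the bound on $\ddot L_t$ are left open in \cite[Section 1.3.2]{BPT}, even for a step initial condition.
\end{rmk}

\begin{theo}[Front position]\label{th:pos}
Suppose that $U_0$ satisfies \eqref{DA} and has infinite initial mass. Then
\[
L_t=\sqrt2t+\mu(t)+o(1)\quad\text{as }t\to\infty.
\]
\end{theo}

With the finite initial mass case of \eqref{Bramson}, this covers the entire domain of attraction.

\begin{rmk}
Let $U_0(x)=e^{Ax^\gamma-\sqrt2x}$ for large $x$, where $A>0$ and $0<\gamma<1$. By Laplace's method the integral in \eqref{mu} concentrates at $y\sim y_t=(A\gamma t)^{1/(2-\gamma)}$, and $\mu'(t)\sim y_t^2/(2\sqrt2t^2)$. Centring the Gaussian at $\mu(t)$ instead of $0$ changes the formula by $(1+o(1))\mu(t)y_t/(\sqrt2t)$. This tends to $3A^2/16$ if $\gamma=1/2$, and to infinity if $\gamma>1/2$. Thus \eqref{Bramson}, with its stated constant, fails for these initial conditions as soon as $\gamma\ge1/2$.
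\end{rmk}

Without \eqref{DA} the profile need not converge \cite[Remark 1.8]{BPT}. We therefore compare it with the wave that has the current speed. For $R>0$, let
\[
d_R(t)=\sup_{x\le R}\big|U(t,L_t+x)-\Pi_{\dot L_t\vee\sqrt2}(x)\big| .
\]

\begin{theo}[Arbitrary initial conditions]\label{th:all}
For each $R>0$ there is $C_R<\infty$ with the following property. For every $U_0$ satisfying Assumption \ref{ass} and every $T\ge C_R$, we have $\dot L_t\ge1$ on $[T,\infty)$ and
\begin{equation}\label{avg}
\frac1{L_{2T}-L_T}\int_T^{2T}d_R(t)\,dL_t\le\frac{C_R}T .
\end{equation}
Moreover, there is an absolute constant $C$ such that for every such $U_0$ and every $T\ge C$,
\begin{equation}\label{Harnack}
-\frac CT\le1-\frac{\sqrt2}{\dot L_T}\le\frac CT\Big(1+|L_{2T}-L_T-\sqrt2T|\Big).
\end{equation}
\end{theo}

\begin{rmk}
By Remark \ref{rmk:finite}, the order $1/T$ in \eqref{avg} cannot be improved. If $U_0$ decays at any exponential rate, then $L_t=O(t)$ by \cite[Theorem 1.10]{BPT}, so $\int_T^{2T}d_R(t)\,dt=O(1)$. In particular, the times $t\le T$ with $d_R(t)>\varepsilon$ then have total measure $O(\log T)$.

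We do not prove a version of \eqref{avg} that holds at each time, and we do not expect one: a faster wave may overtake a slower one arbitrarily late, as in the FKPP solutions of \cite{HN}.
\end{rmk}

Section \ref{sec:basic} collects known facts and the integral identities we use. Theorem \ref{th:all} is proved in Section \ref{sec:all}, Theorem \ref{th:pos} in Section \ref{sec:DA}, and Theorems \ref{th:rate} and \ref{th:crit} in Section \ref{sec:final}.

\subsection{Pulled and pushmi-pullyu fronts: a generalised version of \eqref{FBP}}

Let $0<\beta\le\sqrt2$, and let $V$ solve \eqref{FBP} with the third condition replaced by $\partial_xV(t,L_t+)=-\beta$. Suppose that $V_0$ satisfies Assumption \ref{ass} and \eqref{DA}. Then so does
\[
U_0(x)=\frac2\beta\int_{-\infty}^xe^{-2(x-z)/\beta}V_0(z)\,dz .
\]
By a mapping found in \cite{BBD} and justified in \cite[Theorems 1.13 and 1.14]{BPT}, we have $V=U+\frac\beta2\partial_xU$, with the same free boundary. Theorem \ref{th:pos} therefore applies to this boundary when $U_0$ has infinite initial mass, and Theorem \ref{th:rate} gives, uniformly in space,
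\[
V(t,L_t+\cdot)=\Pi_{\min}+\tfrac\beta2\Pi_{\min}'+\mu'(t)\big(\chi+\tfrac\beta2\chi'\big)+o\big(|\mu'(t)|+t^{-1}\big).
\]
For example, take the pushmi-pullyu value $\beta=\sqrt2$ and suppose $\int e^{\sqrt2x}V_0(x)\,dx<\infty$. Then $M$ has index $2$, and $V(t,L_t+x)=e^{-\sqrt2x}(1-x^2/(2t))+o(1/t)$ uniformly in $x\ge0$.

\subsection{Background and related work}

\subsubsection{The free boundary problem}
Problem \eqref{FBP} is the hydrodynamic limit of the $N$-BBM \cite{DFPS}. Global existence was proved in \cite{BBP}. The boundary solves an inverse first passage problem, and its smoothness follows from \cite{CCS}. Berestycki, Brunet and Derrida \cite{BBD} predicted the vanishing corrections to $L_t$ for rapidly decaying initial conditions. We do not address those corrections, and we do not identify the constant in \eqref{Bramson} for finite initial mass. The condition $\ddot L_t=O(t^{-2})$ is a hypothesis in the study \cite{BBHR} of the linear problem with a prescribed boundary.

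\subsubsection{The FKPP equation}
Formula \eqref{Bramson} goes back to Bramson \cite{Bramson}, as does the restriction \eqref{SE} in an equivalent form. Tails of the form $x^\nu e^{-\sqrt2x}$ are treated by PDE methods in \cite{AGX,Zhang}. Ebert and van Saarloos \cite{EvS} argued formally that a pulled front has, to first order, the shape of the wave with its instantaneous speed. Theorems \ref{th:rate} and \ref{th:all} are rigorous forms of their principle. For step-like initial conditions, Nolen, Roquejoffre and Ryzhik \cite{NRR} proved a rate close to $1/t$, and Graham \cite{Graham} found the correction of order $1/t$. An, Henderson and Ryzhik \cite{AHR} deduced rates from the front location for a wide class of reactions; see also \cite{Patterson}. These rigorous rates concern steep initial conditions and equations without a free boundary. Inequality \eqref{Harnack} is in the spirit of \cite{AHR}, although its proof is different.

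\subsubsection{Methods}
Volterra equations like those of Lemma \ref{lem:id} are classical in first passage theory \cite{Peskir}. The use of a free parameter to make the kernel small appears in \cite{BNR}. Inequality \eqref{LY} below is of Li--Yau type \cite{LY}.

\subsection{Notation}
We write
\[
\ell(t)=L_t-\sqrt2t,\qquad v(t)=\dot\ell(t),\qquad z_t(\tau)=L_t-L_{t-\tau},\qquad W(t,w)=U(t,L_t+w),
\]
\[
p_\tau(z)=\frac{e^{-z^2/(2\tau)}}{\sqrt{2\pi\tau}},\qquad q(\tau,z)=e^\tau p_\tau(z),\qquad Q(\tau,z)=\int_z^\infty q(\tau,y)\,dy .
\]
For $0\le t_0<t$, the solution of the linear equation started from $U(t_0,\cdot)$ is
\[
\Phi^{t_0}(t,x)=\int q(t-t_0,x-y)U(t_0,y)\,dy .
\]
The boundary for the initial condition $\mathbf 1_{\{x<0\}}$ is $L^H$. Constants $C$ may change from line to line.

\subsection{Outline of the proofs}
We apply $\kappa+\partial_x$ to Duhamel's formula, with $\kappa$ at or just below $\sqrt2$, and differentiate along the boundary. This expresses the time derivative of the profile through the linear solution and an integral of $\dot L_t-\dot L_{t-\tau}$ against a kernel $J$.

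If $\kappa$ is a lower bound for the speed, then $J\ge0$, and the equation for the velocity has a maximum principle. We use it to compare $\dot L_t$ with the speed of the level curves of the linear solution, which can decrease only slowly. The profile is then a difference of two bounded, almost monotone functions of time. This gives Theorem \ref{th:all}.

Under \eqref{DA}, the integral of $|J|$ along the boundary tends to zero. The velocity is therefore determined to leading order by the linear solution, which we evaluate in terms of $\mu$.

\section{Basic properties}\label{sec:basic}

Besides the theorems quoted in the introduction, we use the following known facts.

\begin{prop}\label{prop:known}
Problem \eqref{FBP} has a unique classical solution, with these properties.
\begin{enumerate}[(i)]
\item $U$ and $\partial_xU$ are continuous on $(0,\infty)\times\R$. Each $U(t,\cdot)$, $t>0$, is positive and satisfies Assumption \ref{ass}. As $t\to0$, $L_t$ has a limit $L_0\in[-\infty,\infty)$.
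\item $L\in C^\infty(0,\infty)$.
\item With $B$ a Brownian motion started at $x$, $U(t,x)=\mathbb E_x\big[U_0(B_t)\exp({\rm Leb}\{s\le t:B_s\ge L_{t-s}\})\big]$.
\item $L_t-L^H_t$ is non-decreasing, and $L^H_t-\sqrt2t+\frac3{2\sqrt2}\log(1+t)$ is bounded on $[0,\infty)$.
\item If the initial mass is infinite, then $\ell(t)+\frac3{2\sqrt2}\log t\to\infty$.
\end{enumerate}
\end{prop}

Item (ii) is \cite[Theorem 1]{CCS} for the survival function $e^{-t}$; see \cite[Section 1.3.1]{BPT}. The other items are contained in Proposition 2.1, Lemmas 2.5 and 4.5, and Theorem 1.3 of \cite{BPT}.

\begin{lem}
There is an absolute constant $C_0\ge3$ such that
\begin{align}
\ell(s)-\ell(t)&\le\frac3{2\sqrt2}\log\frac{1+t}{1+s}+C_0&&\text{for }0\le s<t,\label{low1}\\
v(t)&\ge-C_0/t&&\text{for }t\ge1.\label{low2}
\end{align}
\end{lem}
\begin{proof}
The first bound is immediate from (iv). Applying (iv) to the step solution restarted at time $s$ shows that $L^H_{t+s}-L^H_t$ is non-decreasing in $t$, so $L^H$ is convex. Hence $\dot L_t\ge\dot L^H_t\ge\frac2t(L^H_t-L^H_{t/2})\ge\sqrt2-C_0/t$.
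\end{proof}

\subsection{Integral identities}

Given $\kappa\in[1,\sqrt2]$, let $\D$ be $\kappa$ plus the spatial derivative, and put
\[
J(\tau,z)=-\D q=\Big(\frac z\tau-\kappa\Big)q(\tau,z),\qquad K(\tau,z)=-\D Q=\int_z^\infty J(\tau,y)\,dy .
\]
If $z=\kappa\tau+\delta$, then
\begin{equation}\label{qdelta}
q(\tau,z)=e^{(1-\kappa^2/2)\tau}e^{-\kappa\delta}p_\tau(\delta),\qquad J(\tau,z)=\frac\delta\tau\,q(\tau,z).
\end{equation}
So whenever $(1-\kappa^2/2)\tau\le A$ and $\delta\ge-A$, we have, with $C=C(A)$,
\begin{equation}\label{ker}
Q\le C\tau^{-1/2},\qquad |K|\le C(\tau^{-1/2}\wedge\tau^{-3/2}),\qquad |J|\le C\tau^{-3/2}|\delta|e^{-\delta-\delta^2/(2\tau)} .
\end{equation}
For $\delta\ne0$, the function $\tau\mapsto|\delta|p_\tau(\delta)/\tau$ is a probability density, namely that of a Brownian hitting time. By Fubini's theorem,
\begin{equation}\label{half}
\int_0^\infty K(\tau,\sqrt2\tau)\,d\tau=\frac1{\sqrt2}\qquad\text{when }\kappa=\sqrt2 .
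\end{equation}

\begin{lem}\label{lem:id}
For $0\le t_0<t$ and $x\in\R$,
\begin{equation}\label{Duh}
U(t,x)=\Phi^{t_0}(t,x)-\int_0^{t-t_0}Q(\tau,x-L_{t-\tau})\,d\tau .
\end{equation}
Fix $t_0>0$, and let $h=\D\Phi^{t_0}$ and $I_w(t)=\int_0^{t-t_0}K(\tau,w+z_t(\tau))\,d\tau$. Then
\begin{align}
\D W(t,w)&=h(t,L_t+w)+I_w(t),\label{I1}\\
\dot I_w(t)&=K(t-t_0,w+L_t-L_{t_0})-\int_0^{t-t_0}J(\tau,w+z_t(\tau))(\dot L_t-\dot L_{t-\tau})\,d\tau,\label{I2}\\
1+\partial_xh(t,L_t)&=\int_0^{t-t_0}J(\tau,z_t(\tau))\,d\tau .\label{I3}
\end{align}
The left-hand side of \eqref{I1} equals $\kappa$ for $w\le0$.
\end{lem}
\begin{proof}
By uniqueness it suffices to prove \eqref{Duh} for $t_0=0$. Let $A_\tau={\rm Leb}\{s\le\tau:B_s<L_{t-s}\}$. Then
\[
1-e^{-A_t}=\int_0^t\mathbf 1_{\{B_\tau<L_{t-\tau}\}}e^{-(A_t-A_\tau)}\,d\tau .
\]
Multiply by $e^tU_0(B_t)$ and take expectations. Proposition \ref{prop:known}(iii) and the Markov property give
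\[
\Phi^0(t,x)-U(t,x)=\int_0^te^\tau\,\mathbb E_x\big[U(t-\tau,B_\tau);\,B_\tau<L_{t-\tau}\big]\,d\tau .
\]
This is \eqref{Duh}, because $U=1$ behind the boundary. Applying $\D$ gives \eqref{I1}. Locally in time, $|J|\le C/\tau$ and $|\dot L_t-\dot L_{t-\tau}|\le C\tau$, which justifies the differentiation in \eqref{I2}.

For $w<0$, differentiating \eqref{I1} in $w$ gives
\[
\partial_xh(t,L_t+w)=\int_0^{t-t_0}\Big(\frac w\tau+\frac{z_t(\tau)}\tau-\kappa\Big)q(\tau,w+z_t(\tau))\,d\tau .
\]
Let $w\uparrow0$. The density $|w|p_\tau(w)/\tau$ concentrates at $\tau=0$, while $q(\tau,w+z_t(\tau))/p_\tau(w)$ is bounded and tends to $1$ as $(\tau,w)\to0$. So the term $w/\tau$ contributes $-1$ in the limit. Dominated convergence applies to the rest, and \eqref{I3} follows.
\end{proof}

Since $W(t,0)=1$, the profile is recovered from \eqref{I1} by
\begin{equation}\label{rec}
W(t,w)=e^{-\kappa w}+\int_0^we^{-\kappa(w-w')}\D W(t,w')\,dw',\qquad w\ge0 .
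\end{equation}
In particular $\partial_tW$ is locally bounded up to $w=0$.

\begin{lem}\label{lem:ode}
If $\dot L_t\ge1$ and $c\ge\sqrt2$, then
$W(t,\cdot)-\Pi_c=\pi_{\dot L_t}*\big(\partial_tW(t,\cdot)+(\dot L_t-c)\pi_c\big)$.
\end{lem}
\begin{proof}
The difference $Z=W(t,\cdot)-\Pi_c$ vanishes on $(-\infty,0]$ and has $Z'(0)=0$. On $(0,\infty)$ it solves $\frac12Z''+\dot L_tZ'+Z=\partial_tW+(\dot L_t-c)\pi_c$. The claim is the variation of constants formula.
\end{proof}

Explicitly, $\pi_c(x)=2e^{-cx}\sinh(x\sqrt{c^2-2})/\sqrt{c^2-2}$ for $x>0$. Hence $\|\pi_c\|_\infty\le C/c$ for all $c\ge1$, and $\pi_c\to\pi_{\min}$ in $W^{1,1}(\R)$ as $c\to\sqrt2$.

\section{Arbitrary initial conditions}\label{sec:all}

In this section constants depend only on $R$, and $T$ exceeds a constant depending only on $R$. We use Lemma \ref{lem:id} with
\[
t_0=T/4,\qquad\kappa=\sqrt2-4C_0/T,\qquad t\in[T/2,2T],
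\]
and we write $t'=t-t_0$. By \eqref{low2} and since $C_0\ge3$,
\begin{equation}\label{kappa}
\dot L\ge\kappa\ge1\ \text{ on }[t_0,\infty),\qquad \frac3{2t'}\le1-\frac{\kappa^2}2\le\frac CT .
\end{equation}
For $w\ge0$, the kernels in Lemma \ref{lem:id} are therefore non-negative and satisfy \eqref{ker}. For $a\in[0,1/\kappa]$, put
\[
D_a=\partial_x+a\,\partial_t,\qquad\bar a=1-\kappa a\in[0,1].
\]

\subsection{Level curves of the linear solution}

Let $r=y-x+\kappa t'$ and $\lambda=(x-y)/t'=\kappa-r/t'$, and let
\begin{equation}\label{g}
g=\frac{q(t',x-y)}{t'}=\frac1{\sqrt{2\pi}\,(t')^{3/2}}\exp\Big((1-\kappa^2/2)t'+\kappa r-\frac{r^2}{2t'}\Big).
\end{equation}
Then $h(t,x)=\int r\,g\,U(t_0,y)\,dy$. We replace $h$ by the positive $C^2$ function
\[
H(t,x)=\int r^+g\,U(t_0,y)\,dy .
\]
For $r\le0$ we have $g\le CT^{-3/2}e^r$. Since $0\le U\le1$, it follows that
\begin{equation}\label{Hh}
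|H-h|+|\partial_x(H-h)|+|\partial_t(H-h)|\le CT^{-3/2}.
\end{equation}
Let $\psi=-\partial_xH/\partial_tH$ be the reciprocal of the speed of the level curves of $H$.

\begin{lem}\label{lem:H}
On the set $\mathcal S=\{(t,L_t+w):T/2\le t\le2T,\ 0\le w\le R\}$, the functions $H$ and $\partial_tH$ take values in $[1/C,C]$, we have $0\le\psi\le1/\kappa$, and
\begin{equation}\label{Dpsi}
D_b\psi\le\frac CT(\bar\psi+\bar b)\qquad\text{for every }b\in[0,1/\kappa].
\end{equation}
\end{lem}
\begin{proof}
Write $\av\cdot$ for the average under the probability measure $H^{-1}r^+g\,U(t_0,y)\,dy$, and put $\rho=\av{1/r}$. Differentiation gives
\begin{equation}\label{HtHx}
\partial_tH=H\Big(1+\tfrac12\av{\lambda^2}-\frac3{2t'}+\kappa\rho\Big),\qquad\partial_xH=-H(\av\lambda+\rho).
\end{equation}

\emph{Step 1: bounds.} Since $U(t_0,\cdot)$ is non-increasing, $\partial_xH\le0$. For the same reason $U(t_0,y)\le U(t_0,x)$ when $\lambda<0$, with the reverse inequality when $\lambda>0$. Therefore
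\[
\av{\lambda^2}\le\kappa^2+\frac{\int_{-\infty}^0\lambda^2(\kappa-\lambda)e^{-\lambda^2t'/2}\,d\lambda}{\int_0^{\kappa}(\kappa-\lambda)e^{-\lambda^2t'/2}\,d\lambda}\le C .
\]
By \eqref{Duh} and \eqref{ker}, $\Phi^{t_0}\le C\sqrt T$ on $\mathcal S$, so $\rho H\le\Phi^{t_0}/t'\le CT^{-1/2}$ there.

The function $K(\tau,\cdot)$ is non-negative and decreasing on $[\kappa\tau,\infty)$. Hence $0\le I_w\le\int_0^{2T}K(\tau,\kappa\tau)\,d\tau$ for $w\ge0$. By \eqref{ker}, \eqref{half} and dominated convergence, the last integral tends to $1/\sqrt2$ as $T\to\infty$. Since $h(t,L_t)=\kappa-I_0$, we get $\frac12\le H(t,L_t)\le2$. Moreover $-\kappa H-CT^{-1/2}\le\partial_xH\le0$ on $\mathcal S$, so $1/C\le H\le2$ on $\mathcal S$. It follows that $\rho\le CT^{-1/2}$, that $1/C\le\partial_tH\le C$, and that $\psi\ge0$. Finally, by \eqref{HtHx} and \eqref{kappa},
\[
(1-\kappa\psi)\,\partial_tH=H\Big(\tfrac12\av{(\kappa-\lambda)^2}+1-\frac{\kappa^2}2-\frac3{2t'}\Big)\ge\tfrac12H\av{(\kappa-\lambda)^2}.
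\]
Thus $\psi\le1/\kappa$ and $\av{(\kappa-\lambda)^2}\le C\bar\psi$.

\emph{Step 2: second derivatives.} Let $a,b\in[0,1/\kappa]$ be constants. Then $D_ar=-\bar a$, and
\[
Y_a:=D_a\log g=a\Big(1+\frac{\lambda^2}2-\frac3{2t'}\Big)-\lambda,\qquad D_bY_a=-\frac{(1-a\lambda)(1-b\lambda)}{t'}+\frac{3ab}{2(t')^2}.
\]
We have $D_aH=H(\av{Y_a}-\bar a\rho)$. Differentiating $r^+$ twice produces a non-negative term at $r=0$. Discarding it, we obtain
\[
D_aD_bH\ge H\big\langle Y_aY_b-\bar aY_b/r-\bar bY_a/r+D_bY_a\big\rangle .
\]
On $\{r>0\}$ we have $\partial_\lambda Y_a=a\lambda-1\le0$. So $Y_a$, $Y_b$ and $-1/r$ are all non-decreasing functions of $r$, and any two of them are non-negatively correlated. Consequently
\begin{equation}\label{LY}
\frac{D_aD_bH}H\ge\frac{D_aH\,D_bH}{H^2}-\bar a\bar b\rho^2-\frac1{t'}\av{(1-a\lambda)(1-b\lambda)}.
\end{equation}
At a given point of $\mathcal S$, choose $a$ equal to the value of $\psi$, so that $D_aH=0$ there. Since $1-a\lambda=\bar a+a(\kappa-\lambda)$, and similarly for $b$, Step 1 gives $D_aD_bH\ge-C(\bar\psi+\bar b)/T$. Applying $D_b$ to the identity $\partial_xH+\psi\,\partial_tH=0$ gives $\partial_tH\cdot D_b\psi=-D_aD_bH$. This proves \eqref{Dpsi}.
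\end{proof}

\subsection{A maximum principle for the velocity}

We now parametrise the boundary by $x=L_t$, and write $\sigma(x)=1/\dot L_t\in(0,1/\kappa]$ and $\psi(x)=\psi(t,L_t)$. Differentiation along the boundary is $d/dx=D_\sigma$. Given $x=L_t$, an earlier boundary point is written $x-z=L_{t-\tau}$, and $\delta=z-\kappa\tau$. Both $\tau$ and $\delta$ are non-decreasing functions of $z$, with
\[
d\tau=\sigma(x-z)\,dz,\qquad d\delta=\bar\sigma(x-z)\,dz .
\]

Along the boundary, $\kappa\,dH/dx=(\bar\psi-\bar\sigma)\,\partial_tH$. We integrate this identity, and then \eqref{Dpsi} with $b=\sigma$. By Lemma \ref{lem:H}, for $t-\tau\ge T/2$,
\begin{equation}\label{incr}
\int_{x-z}^x\bar\psi\le C(1+\delta),\qquad\psi(x)-\psi(x-z)\le\frac CT\min(z,1+\delta).
\end{equation}
In the new variables, \eqref{I2} becomes
\begin{equation}\label{dI}
\frac{dI_w}{dx}=\int_0^{x-L_{t_0}}J(\tau,w+z)\big(\sigma(x)-\sigma(x-z)\big)\,dz+O(T^{-3/2}),\qquad w\ge0 .
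\end{equation}
Since $h+I_0$ is constant along the boundary, \eqref{Hh} and \eqref{dI} give the equation for the velocity:
\begin{equation}\label{vel}
(\psi-\sigma)(x)\,\partial_tH=\int_0^{x-L_{t_0}}J(\tau,z)\big(\sigma(x)-\sigma(x-z)\big)\,dz+O(T^{-3/2}).
\end{equation}

Let $z\ge1$ and $w\ge0$. Either $\tau\ge1/4$ or $\delta\ge1/2$, so \eqref{ker} gives $0\le J(\tau,w+z)\le C(1+\tau)^{-3/2}e^{-\delta/2}$. We also have $dz=\kappa\,d\tau+d\delta$ and $(\sigma(x)-\sigma(x-z))\,dz\le\kappa^{-1}d\delta$. Hence for $u\ge1$, with $J$ evaluated at $(\tau,w+z)$,
\begin{equation}\label{long}
\begin{gathered}
\int_{z\ge1}(1+\delta)J\,dz\le C,\qquad\int_{z\ge1,\ \tau\le u}\tau J\,dz\le C\sqrt u,\\
\int_{\tau\ge u}J\,\big(\sigma(x)-\sigma(x-z)\big)\,dz\le Cu^{-3/2}.
\end{gathered}
\end{equation}
The range $z\le1$ needs a separate argument, because we have no upper bound on the speed.

\begin{lem}\label{lem:short}
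We have $\int_0^1q(\tau,z)\,dz\le C$. Moreover, if $\eta>0$ and $\sigma(x)-\sigma(x-z)\le\eta z$ for all $z\in[0,1]$, then
\[
\int_0^1J(\tau,z)\big(\sigma(x)-\sigma(x-z)\big)\,dz\le C\eta .
\]
\end{lem}
\begin{proof}
Here $\tau\le z\le1$. Let $\zeta=z/\sqrt\tau$, regarded as a function of $z$. Then
\[
p_\tau(z)\,dz=p_1(\zeta)\,d\zeta+\frac z{2\tau}p_\tau(z)\,d\tau\le p_1(\zeta)\,d\zeta+\tfrac12(J+\kappa q)\,d\tau .
\]
By \eqref{I3}, \eqref{Hh} and $\partial_xH\le0$, we have $\int J\,d\tau\le2$. As $q\le C\tau^{-1/2}$, the first claim follows.

For the second, write $\sigma_z=\sigma(x-z)$ and $z_0=\min(1,\sigma_0/(3\eta))$. We have $J\le Cz^{-2}$. So if $z_0<1$, the interval $[z_0,1]$ contributes at most $C\sigma_0/z_0=3C\eta$.

For $z\le z_0$ we have $\tau\ge\frac23\sigma_0z$. Hence $2\eta\zeta^2\le1$ and
\[
\frac{2\zeta'}\zeta=\frac2z-\frac{\sigma_z}\tau\ge\frac1{2z}-\frac{(\sigma_z-\sigma_0)^+}\tau .
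\]
Multiplying by $2\eta z^2$, we obtain
\[
\sigma_0-\sigma_z\le\eta z-(\sigma_z-\sigma_0)^+\le4\eta z^2\zeta'/\zeta .
\]
So $[0,z_0]$ contributes at most $4\eta\int_0^{z_0}f(z,\zeta)\zeta'\,dz$, where
\[
f(z,\zeta)=z^2J/\zeta=(2\pi)^{-1/2}(\zeta^2-\kappa z)\,e^{z^2/\zeta^2-\zeta^2/2}.
\]
The path $(z,\zeta)$ stays in $\{0<z\le1,\ \zeta^2\ge\kappa z\}$, where $|f|+|\partial_zf|\le C(1+\zeta^2)e^{-\zeta^2/2}$. Thus $\Gamma(z,\zeta)=\int_\zeta^\infty f(z,y)\,dy$ and $\partial_z\Gamma$ are bounded there. Since $f\zeta'=\partial_z\Gamma-\frac d{dz}\Gamma(z,\zeta(z))$, the integral of $f\zeta'$ is at most $C$.
\end{proof}

\begin{prop}\label{prop:max}
For $t\in[3T/4,2T]$ and $x=L_t$, we have $\sigma(x)\ge\psi(x)-C/T$.
\end{prop}
\begin{proof}
We show that $\psi-\sigma<N/(t-T/2)$ on $(T/2,2T]$ for a large constant $N\ge2$. In this proof $C$ does not depend on $N$. Since $\psi-\sigma<1$, the inequality holds while $t-T/2\le N$. Suppose that equality first occurs at time $t$, and put $u=t-T/2\in(N,2T)$. For $\tau\le u/2$, the minimality of $t$ and \eqref{incr} give
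\[
\sigma(x)-\sigma(x-z)\le\psi(x)-\psi(x-z)+\frac N{u-\tau}-\frac Nu\le\frac CT\min(z,1+\delta)+\frac{2N\tau}{u^2}.
\]
We now bound the right-hand side of \eqref{vel}. For $z\le1$ we use Lemma \ref{lem:short} with $\eta=C/T+2N/u^2$. For $z\ge1$ and $\tau\le u/2$ we use the first two bounds in \eqref{long}, and for $\tau\ge u/2$ we use the third. As $\partial_tH\ge1/C$, the result is
\[
\frac Nu\le\frac CT+\frac{CN}{u^{3/2}}.
\]
Hence $N\le2C+C\sqrt N$, which is false for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{th:all}}

Let $\Delta=L_{2T}-L_T\ge T$. We claim that
\begin{equation}\label{TV}
\int_T^{2T}|\partial_tW(t,w)|\,dt\le C\Delta/T\qquad\text{for }0\le w\le R .
\end{equation}
We use the following observation. Suppose that a function on $[L_T,L_{2T}]$ is bounded by $C$, and that the positive or the negative part of its derivative has integral at most $C\Delta/T$. Then its total variation is at most $C\Delta/T$.

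By \eqref{Dpsi} with $b=0$, we have $\psi(t,L_t+w)\le\psi(x)+C/T$. Proposition \ref{prop:max} then gives
\[
\frac d{dx}H(t,L_t+w)=\big(\sigma(x)-\psi(t,L_t+w)\big)\,\partial_tH\ge-C/T .
\]
So $H(t,L_t+w)$ has total variation at most $C\Delta/T$, and by \eqref{Hh} so does $h(t,L_t+w)$. The case $w=0$ shows that
\begin{equation}\label{L1}
\int_{L_T}^{L_{2T}}|\sigma-\psi|\,dx\le C\Delta/T .
\end{equation}

Next consider the bounded function $\tilde I_w=\int_0^we^{-\kappa(w-w')}I_{w'}\,dw'$. It satisfies \eqref{dI} with $J$ replaced by
\[
\tilde J=\int_0^we^{-\kappa(w-w')}J(\tau,w'+z)\,dw'=e^{-\kappa w}q(\tau,z)-q(\tau,w+z)\in[0,q(\tau,z)] .
\]
This kernel inherits \eqref{long}, and $\int_0^1\tilde J\,dz\le C$ by Lemma \ref{lem:short}. For $t\ge T$ and $\tau\le T/4$, Proposition \ref{prop:max} and \eqref{incr} give
\[
\sigma(x)-\sigma(x-z)\le|\sigma-\psi|(x)+C(1+\delta)/T .
\]
Using the last bound of \eqref{long} for $\tau\ge T/4$, we conclude that $d\tilde I_w/dx\le C|\sigma-\psi|(x)+C/T$. By \eqref{L1}, $\tilde I_w$ has total variation at most $C\Delta/T$. Now \eqref{TV} follows from \eqref{I1} and \eqref{rec}.

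Apply Lemma \ref{lem:ode} with $c=\dot L_t\vee\sqrt2$. Since $|\dot L_t-c|\le C/T$ and $\|\pi_{\dot L_t}\|_\infty\le C/\dot L_t$,
\[
\dot L_t\,d_R(t)\le C\int_0^R|\partial_tW(t,w)|\,dw+\frac CT .
\]
Integrating over $[T,2T]$ and using \eqref{TV} proves \eqref{avg}.

The lower bound in \eqref{Harnack} follows from \eqref{low2}. For the upper bound take $R=1$, and let $\delta_*=\Delta-\kappa T$. By \eqref{incr}, $\bar\psi(L_T)\le\bar\psi(x)+C(1+\delta_*)/T$ for every $x\in[L_T,L_{2T}]$, and the average of $\bar\psi$ over this interval is at most $C(1+\delta_*)/T$. By Proposition \ref{prop:max},
\[
1-\sqrt2/\dot L_T\le\bar\sigma(L_T)\le\bar\psi(L_T)+C/T\le C(1+\delta_*)/T .
\]
Since $\delta_*=\Delta-\sqrt2T+4C_0$, the proof is complete.\qed

\section{The domain of attraction of $\Pi_{\min}$}\label{sec:DA}

From now on we assume \eqref{DA}, we take $\kappa=\sqrt2$, and constants may depend on $U_0$. Thus $\log M(y)=o(y)$ and $\ell(t)=o(t)$. By \eqref{Harnack}, as $t\to\infty$,
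\begin{equation}\label{v0}
|v(t)|\le\frac Ct\big(1+|\ell(2t)-\ell(t)|\big)\to0 .
\end{equation}
For $\tau\le t/2$, the quantity $\delta=z_t(\tau)-\sqrt2\tau$ is bounded below by \eqref{low1}, and $\delta/\tau\to0$ uniformly by \eqref{v0}. So \eqref{ker}, \eqref{half} and dominated convergence give
\begin{equation}\label{late}
\int_0^{t/2}K(\tau,z_t(\tau))\,d\tau\to\frac1{\sqrt2},\qquad\int_0^{t/2}|J(\tau,z_t(\tau))|\,d\tau\to0,\qquad\int_0^{t/2}Q(\tau,z_t(\tau))\,d\tau\le C\sqrt t .
\end{equation}

\subsection{The centring term}

Equation \eqref{mu} reads $F(t,\mu(t))=1$, where
\[
F(t,\xi)=\frac{e^{-\sqrt2\xi}}{\sqrt\pi\,t^{3/2}}\int e^{-(y-\xi)^2/(2t)}\,dM(y).
\]
By \eqref{qdelta}, the contribution of $y>0$ to $F(t,\xi)$ has density
\begin{equation}\label{dens}
\sqrt2\,\frac yt\,q(t,\sqrt2t+\xi-y)\,U_0(y).
\end{equation}
Let $\E_{t,\xi}$ denote the average under the probability measure proportional to $e^{-(y-\xi)^2/(2t)}dM(y)$, and let $\epsilon=(y-\xi)/t$. We write $\E$ when $\xi=\mu(t)$.

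\begin{lem}\label{lem:mu}
For large $t$, equation \eqref{mu} has a unique solution in $[-t,\infty)$. It is smooth, $-2\log t\le\mu(t)=o(t)$, and
\begin{equation}\label{mu'}
\mu'(t)=\frac{\E\epsilon^2-3/t}{2(\sqrt2-\E\epsilon)},\qquad\E\epsilon^2\to0 .
\end{equation}
The function $\omega(t)=\mu'(t)+2/t$ is comparable to $|\mu'(t)|+1/t$ and to $\E\epsilon^2+1/t$, and
\begin{equation}\label{omega}
\sup_{t/2\le s\le t}\omega(s)\le C\omega(t),\qquad\mu''(t)=o(\omega(t)).
\end{equation}
If the initial mass is finite, then $\E\epsilon^2=o(1/t)$ and $\ell(t)-\mu(t)$ converges.
\end{lem}
\begin{proof}
The atom at $0$ shows that $F(t,\xi)>1$ for $-t\le\xi\le-2\log t$ and large $t$. For $\eta\in(0,1)$ and $t\ge1$, the inequality $-(y-\xi)^2/(2t)\le-\eta(y-\xi)+\eta^2t/2$ gives
\begin{equation}\label{Fup}
F(t,\xi)\le e^{-(\sqrt2-\eta)\xi+\eta^2t/2}\int e^{-\eta y}\,dM(y).
\end{equation}
The integral is finite, so there is $\xi_t=o(t)$ with $F(t,\xi)<1$ for $\xi\ge\xi_t$.

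Consider any range of $\xi$ on which $\xi=o(t)$ uniformly. The normalising constant of $\E_{t,\xi}$ is at least $e^{-o(t)}$, and $\epsilon\ge-o(1)$ on the support of $dM$. Since $\log M(y)=o(y)$, for each $\eta>0$ and all large $t$,
\begin{equation}\label{conc}
\E_{t,\xi}\big[1+\epsilon^4;\,|\epsilon|>\eta\big]\le e^{-\eta^2t/4}.
\end{equation}
In particular, uniformly on such a range,
\begin{equation}\label{slope}
\partial_\xi\log F=-\sqrt2+\E_{t,\xi}\,\epsilon=-\sqrt2+o(1).
\end{equation}
This gives existence and uniqueness. The implicit function theorem gives smoothness and \eqref{mu'}. Since $3/(2\sqrt2)<2$, the comparisons for $\omega$ follow.

Let $\phi=-\sqrt2\mu-(y-\mu)^2/(2t)-\frac32\log t$, so that $\int e^\phi\,dM$ is constant in $t$. Then
\[
\dot\phi=-(\sqrt2-\epsilon)\mu'+\frac{\epsilon^2}2-\frac3{2t},
\]
and the identity $\E[\ddot\phi+\dot\phi^2]=0$ reads
\[
(\sqrt2-\E\epsilon)\,\mu''=\E\dot\phi^2-\frac1t\E(\mu'+\epsilon)^2+\frac3{2t^2}.
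\]
Hence $\omega'\ge-C\omega/t$, which gives the first part of \eqref{omega}. By \eqref{conc}, $\E\epsilon^4=o(\omega)$. So $\E\dot\phi^2=o(\omega)$, which gives the second part.

If $M(\infty)<\infty$, then \eqref{mu} gives $\mu=O(\log t)$. By dominated convergence, $\mu+\frac3{2\sqrt2}\log t$ converges and $t\,\E\epsilon^2\to0$. The last claim now follows from \eqref{Bramson}.
\end{proof}

\subsection{Proof of Theorem \ref{th:pos}}

Let $\ell_*=\max_{0\le s\le t}\ell(s)$, attained at $s=s_*$, and let $k=\ell_*-\ell(t)$. Then $\ell_*$ is bounded below for $t\ge1$, and $0\le k\le C\log(2+t)$ by \eqref{low1}. The function $G(t)=(1+t)^{3/2}e^{\sqrt2\ell(t)}$ satisfies $G(s)\le CG(t)$ for $s\le t$, and $G(t)\to\infty$ by Proposition \ref{prop:known}(v). Considering bounded and large $s_*$ separately, we see that
\begin{equation}\label{eps}
\varepsilon_t:=t^{-3/2}e^{\sqrt2k}\le C(1+s_*)^{-3/2}\,\frac{G(s_*)}{G(t)}\to0 .
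\end{equation}
Apply $\sqrt2-k/t+\partial_x$ to \eqref{Duh} with $t_0=0$, and evaluate at $x=L_t$:
\begin{equation}\label{boost}
\int\frac{y-\ell_*}t\,q(t,L_t-y)U_0(y)\,dy=\sqrt2-\frac kt-\int_0^t\Big(K+\frac ktQ\Big)(t-s,L_t-L_s)\,ds .
\end{equation}
By \eqref{late}, the part of the last integral with $s\ge t/2$ tends to $1/\sqrt2$. For $s\le t/2$, the integrand equals
\[
-\int_{-\infty}^{\ell(s)}\frac{y-\ell_*+ks/t}{t-s}\,e^{\sqrt2(y-\ell(t))}p_{t-s}(y-\ell(t))\,dy .
\]
Since $ks/t\le C\log(2+s)$, its absolute value is at most
\[
f_t(s)=C\varepsilon_t\big(\log(2+s)+\ell_*-\ell(s)\big)e^{-\sqrt2(\ell_*-\ell(s))}\le C\varepsilon_t\log(2+s),
\]
which tends to $0$ for fixed $s$. We also have $f_t(s)\le C(1+s)^{-3/2}\log(2+s)$. For $s\le s_*$ this follows from \eqref{eps}. For $s>s_*$, \eqref{low1} gives both $\ell_*-\ell(s)\le C\log(2+s)$ and
\[
\varepsilon_te^{-\sqrt2(\ell_*-\ell(s))}=t^{-3/2}e^{\sqrt2(\ell(s)-\ell(t))}\le C(1+s)^{-3/2}.
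\]
By dominated convergence, both sides of \eqref{boost} tend to $1/\sqrt2$.

Fix $A>2$ and let $y_A=A(1+|\ell_*|)$. We have
\[
t^{-1}q(t,L_t-y)\le\varepsilon_te^{\sqrt2(y-\ell_*)},\qquad e^{\sqrt2y}U_0(y)\le C_Ae^{y/A}\quad\text{for all }y\in\R .
\]
As $\ell_*$ is bounded below, the range $y\le y_A$ contributes at most $C_A\varepsilon_t$ in absolute value to the left-hand side of \eqref{boost}. The same bound holds for its contribution to $F(t,\ell(t))$, including the atom. For $y>y_A$, the ratio $(y-\ell_*)/y$ is within $1/A$ of $1$. Since $A$ is arbitrary, \eqref{dens} shows that $F(t,\ell(t))\to1$. By \eqref{slope}, $\ell(t)-\mu(t)\to0$.\qed

\subsection{Derivatives of the linear solution}

Let $P_2=\D^2+1/t$ and $P_3=\D^3+3\D/t$. Applied to a kernel
\[
q(t-s,x-\sqrt2s-y)=e^{\sqrt2r}p_{t-s}(r),\qquad r=y-x+\sqrt2t,
\]
these operators multiply it by, respectively,
\begin{equation}\label{mult}
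\frac{r^2}{(t-s)^2}-\frac s{t(t-s)}\qquad\text{and}\qquad\frac{r^3}{(t-s)^3}-\frac{3rs}{t(t-s)^2}.
\end{equation}

\begin{lem}\label{lem:lin}
Fix $w_0>0$. Uniformly in $w\ge-w_0$, at the point $(t,\sqrt2t+\mu(t)+w)$,
\[
P_2\Phi^0=o(1),\qquad P_3\Phi^0=2^{-1/2}e^{-\sqrt2w}\,\E\epsilon^2+o(\omega(t)).
\]
\end{lem}
\begin{proof}
By \eqref{mult} with $s=0$, for $j\in\{2,3\}$,
\[
P_j\Phi^0=\int\Big(\frac{y-\mu-w}t\Big)^je^{\sqrt2(y-\mu-w)}p_t(y-\mu-w)U_0(y)\,dy .
\]
Fix $\eta\in(0,1/4)$. We split the integral at $y_1=(\mu^++t^{1/10})/\eta$ and $y_2=\mu+\eta t$. For large $t$ we have $|\mu|\le\eta y_1$ and $y_1<y_2$.

For $y>y_2$, we have $e^{\sqrt2y}U_0(y)\le Ce^{\eta y/4}\le e^{o(t)-\eta^2t}e^{5\eta(y-\mu)/4}$. A Gaussian integration bounds the contribution of this range by $e^{o(t)-7\eta^2t/32}$, uniformly in $w$. By \eqref{conc}, its contribution to $\E\epsilon^2$ is also exponentially small.

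For $y\le y_1$ we use $p_t\le t^{-1/2}$. Let $Z=t^{-3/2}e^{-\sqrt2\mu}M(y_1)$. This range contributes $O(t^{1-j}y_1^3Z)$ to $P_j\Phi^0$ and $O(t^{-2}y_1^2Z)$ to $\E\epsilon^2$. If $\mu\le t^{1/10}$, then $y_1=O(t^{1/10})$ and $Z\le CF(t,\mu)=C$. Otherwise $y_1\le2\mu/\eta$, and $\log M(y)=o(y)$ gives $y_1^3Z\le e^{-\mu}$ for large $t$. In both cases $y_1^3Z=O(t^{3/10})$, so the contributions are negligible.

For $y_1<y\le y_2$, we have $0<\epsilon\le\eta$, $\epsilon=(1+O(\eta))y/t$ and $y-\mu\ge t^{1/10}$. The ratio of the integrand to its value at $w=0$ is
\[
\Big(1-\frac w{y-\mu}\Big)^je^{-(\sqrt2-\epsilon)w-w^2/(2t)}=e^{-\sqrt2w}+O(\eta)+o(1),
\]
uniformly in $w\ge-w_0$. By \eqref{dens}, this range contributes
\[
2^{-1/2}\big(e^{-\sqrt2w}+O(\eta)+o(1)\big)\,\E\big[\epsilon^{j-1};\,y_1<y\le y_2\big].
\]
The lemma follows by letting $t\to\infty$ and then $\eta\to0$.
\end{proof}

In what follows, derivatives of $h=\D\Phi^{t_0}$ are taken with $t_0$ fixed, and are then evaluated at $t_0=t/2$.

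\begin{prop}\label{prop:h}
Uniformly in $w\ge0$, at the point $(t,L_t+w)$,
\[
\partial_xh=-e^{-\sqrt2w}+o(1),\qquad(\partial_t+\sqrt2\,\partial_x)h=\mu'(t)e^{-\sqrt2w}+o(\omega(t)).
\]
\end{prop}
\begin{proof}
By \eqref{Duh}, $\Phi^0-\Phi^{t/2}=\int_0^{t/2}Q(t-s,x-L_s)\,ds$. For $x\ge L_t$, \eqref{low1} shows that each $Q$ here is an integral of $e^{\sqrt2r}p_{t-s}(r)$ over a set on which
\[
r\le r_s:=\frac3{2\sqrt2}\log\frac{1+t}{1+s}+C_0 .
\]
By \eqref{mult}, for $j\in\{2,3\}$,
\[
|P_j(\Phi^0-\Phi^{t/2})|\le Ct^{-j-1/2}\int_0^{t/2}\Big(\frac{1+t}{1+s}\Big)^{3/2}\big(r_s^j+s\,r_s^{j-2}\big)\,ds\le Ct^{3/2-j}.
\]
So Lemma \ref{lem:lin} also holds for $\Phi^{t/2}$. We may moreover replace $\sqrt2t+\mu(t)$ by $L_t$ in its statement. For infinite initial mass this follows from Theorem \ref{th:pos}. For finite initial mass it holds because $\ell-\mu$ is bounded and $\E\epsilon^2=o(\omega)$.

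By \eqref{Duh} and \eqref{late}, $\Phi^{t/2}\le C\sqrt t$ for $x\ge L_t$. Hence $\D h=P_2\Phi^{t/2}-\Phi^{t/2}/t=o(1)$, uniformly in $w\ge0$. By \eqref{I1} and \eqref{late}, $h(t,L_t)\to1/\sqrt2$. Integrating in $w$, we get $h=2^{-1/2}e^{-\sqrt2w}+o(1)$, and the first claim follows from $\partial_xh=\D h-\sqrt2h$. Since $\partial_th=\frac12\partial_x^2h+h$,
\[
(\partial_t+\sqrt2\,\partial_x)h=\tfrac12\D^2h=\tfrac12P_3\Phi^{t/2}-\frac{3h}{2t}=\frac{\E\epsilon^2-3/t}{2\sqrt2}\,e^{-\sqrt2w}+o(\omega).
\]
The second claim follows from \eqref{mu'}.
\end{proof}

\section{Proof of Theorems \ref{th:rate} and \ref{th:crit}}\label{sec:final}

We use the following fact twice. If $X\ge0$ is continuous and
\begin{equation}\label{abs}
X(t)\le C+\tfrac12\sup_{t/2\le s\le t}X(s)\quad\text{for all large }t,
\end{equation}
then $X$ is bounded. Indeed, $X(t)\le2C$ at every large time at which $X$ reaches a new maximum.

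\begin{proof}[Proof of Theorem \ref{th:rate}]
Differentiate \eqref{I1} in $t$, and then take $t_0=t/2$. The first term on the right-hand side of \eqref{I2} is $O(t^{-3/2})$. By Proposition \ref{prop:h}, uniformly in $w\ge0$,
\begin{equation}\label{star}
\begin{split}
\partial_t\D W(t,w)={}&(\mu'(t)-v(t))e^{-\sqrt2w}-\int_0^{t/2}J(\tau,w+z_t(\tau))\big(v(t)-v(t-\tau)\big)\,d\tau\\
&+o\big(\omega(t)+|v(t)|\big).
\end{split}
\end{equation}
The left-hand side vanishes at $w=0$. So \eqref{late} gives
\[
v(t)=\mu'(t)+o\Big(\omega(t)+\sup_{t/2\le s\le t}|v(s)|\Big).
\]
By \eqref{omega}, $X=|v|/\omega$ satisfies \eqref{abs} and is therefore bounded. Hence $v=\mu'+o(\omega)$, which is the first assertion.

Next we show that the integral in \eqref{star} is $o(\omega(t))$, uniformly in $w\ge0$. Fix $A>1$. By \eqref{ker} and \eqref{omega}, the range $\tau\ge A$ contributes at most $CA^{-1/2}\omega(t)$. For $\tau\le A$, the first assertion and \eqref{omega} give $v(t)-v(t-\tau)=o(\omega(t))$ uniformly. In that range $|z_t(\tau)-\sqrt2\tau|\le\tau$ for large $t$, so by \eqref{qdelta},
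\[
|J(\tau,w+z_t(\tau))|\le C_A(1+w/\tau)\,p_\tau(w).
\]
The integral of this bound over $\tau\le A$ is bounded uniformly in $w$. As $A$ is arbitrary, the claim follows.

Thus $\sup_w|\partial_t\D W|=o(\omega)$, and \eqref{rec} gives $\sup_w|\partial_tW|=o(\omega)$. By Lemma \ref{lem:ode},
\[
W(t,\cdot)-\Pi_{\min}=\pi_{\dot L_t}*\big(\partial_tW(t,\cdot)+v(t)\pi_{\min}\big).
\]
Since $\pi_{\dot L_t}\to\pi_{\min}$ in $W^{1,1}$, the right-hand side is $\mu'(t)\chi+o(\omega(t))$ in the $C^1$ norm.
\end{proof}

\begin{lem}\label{lem:acc}
If $v(t)=O(t^{-1})$, then $\dot v(t)=O(t^{-2})$.
\end{lem}
\begin{proof}
Differentiate the identity $h(t,L_t)+I_0(t)=\sqrt2$ twice, and then take $t_0=t/2$. Let $D=\partial_t+\dot L_t\partial_x$, with its coefficient frozen. For $\tau\le t/2$ we have $z_t(\tau)-\sqrt2\tau=O(\tau/t)$. So by \eqref{qdelta}, $|\partial_zJ|\le C\tau^{-3/2}$ at $(\tau,z_t(\tau))$, and the terms coming from the endpoint $\tau=t-t_0$ are $O(t^{-5/2})$. Thus
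\[
-\dot v(t)\,\partial_xh=D^2h-\int_0^{t/2}\partial_zJ\,\big(v(t)-v(t-\tau)\big)^2d\tau-\int_0^{t/2}J\,\big(\dot v(t)-\dot v(t-\tau)\big)\,d\tau+O(t^{-5/2}).
\]
Let $S=\sup_{[t/2,t]}|\dot v|$. The second integral is $o(S)$ by \eqref{late}. In the first, the square is at most $C\tau S/t$ for $\tau\le1$ and at most $Ct^{-2}$ for $\tau\ge1$. So the first integral is $O(S/t+t^{-2})$.

It remains to bound $D^2h$. Recall that $h=\int r\,g\,U(t_0,y)\,dy$, with $g$ given by \eqref{g}. In the variables $(t',r)$ we have $D=\partial_{t'}-v(t)\partial_r$, so
\[
|D^2(rg)|\le Ct^{-2}(1+|r|)(1+r^2/t)^2g .
\]
Let $\tilde r$ and $\tilde g$ be the values of $r$ and $g$ at $(2t,L_{2t})$, for the same $t_0$ and $y$. Then $\tilde r=r+O(1)$, and the Gaussian factor in $\tilde g$ has three times the variance. Hence $|D^2(rg)|\le Ct^{-2}(1+|\tilde r|)\tilde g$. Splitting at $\tilde r=1$, and then using \eqref{I1} and \eqref{ker}, we get
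\[
\int(1+|\tilde r|)\,\tilde g\,U(t_0,y)\,dy\le2h(2t,L_{2t})+Ct^{-3/2}\le C .
\]
So $D^2h=O(t^{-2})$. Since $\partial_xh(t,L_t)\to-1$, we obtain $|\dot v(t)|\le Ct^{-2}+o(S)$. Therefore $X(t)=t^2|\dot v(t)|$ satisfies \eqref{abs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
By Theorem \ref{th:rate},
\begin{equation}\label{dv}
W(t,\cdot)-\Pi_{\min}=v(t)\chi+o(|v(t)|+1/t)\quad\text{uniformly},
\end{equation}
so $d(t)+1/t$ is comparable to $|v(t)|+1/t$. By Theorem \ref{th:pos} and Lemma \ref{lem:mu}, $\ell=\mu+O(1)$. Monotonicity of $U_0$ and the equation $F(t,\mu)=1$ give, for $y\ge2$,
\begin{equation}\label{Mbd}
e^{\sqrt2(y-1)}U_0(y)\le M(y)\le\sqrt\pi\,t^{3/2}\exp\Big(\sqrt2\mu(t)+\frac{(y+|\mu(t)|)^2}{2t}\Big).
\end{equation}

\emph{Part 1.} If $d(t)=O(t^{-\theta})$, then $v=O(t^{-\theta})$, and so $\mu=O(t^{1-\theta})$. Take $y=t^{1-\theta/2}$ in \eqref{Mbd}. Since $y^\gamma=t^{1-\theta}$, this gives the stated bound on $U_0$.

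Conversely, that bound gives $\log M(y)=O(y^\gamma)$. With $\eta=t^{-\theta/2}$,
\[
\int e^{-\eta y}\,dM(y)\le2\sup_{y\ge0}e^{-\eta y/2}M(y)\le\exp\big(C\eta^{-\gamma/(1-\gamma)}\big)=\exp(Ct^{1-\theta}).
\]
So $\mu=O(t^{1-\theta})$ by \eqref{Fup}, and $v=O(t^{-\theta})$ by \eqref{v0}.

\emph{Part 2.} The first three conditions are equivalent by \eqref{dv}, Lemma \ref{lem:acc} and the fact that $v\to0$. By \eqref{v0}, they are also equivalent to $\ell(2t)-\ell(t)=O(1)$.

If they hold, then $\mu=O(\log t)$, and \eqref{Mbd} with $y=\sqrt t$ shows that $M$ grows at most polynomially. The same is true if the fourth condition holds. In either case \eqref{SE} is satisfied, so \eqref{Bramson} gives
\begin{equation}\label{Lap}
t^{3/2}e^{\sqrt2\ell(t)}\sim e^{\sqrt2a}\,\widehat N(1/t),\qquad\text{where }N(u)=M(\sqrt{2u}),\quad\widehat N(s)=\int_{[0,\infty)}e^{-su}\,dN(u),
\end{equation}
and $N=0$ on $(-\infty,0)$. By the theorem of de Haan and Stadtm\"uller \cite[Theorem 2.10.2]{BGT}, the ratio $N(2t)/N(t)$ is bounded at infinity if and only if $\widehat N(1/(2t))/\widehat N(1/t)$ is. The first property is the fourth condition. By \eqref{Lap}, the second says that $\ell(2t)-\ell(t)=O(1)$.

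\emph{Part 3.} Each of the two conditions implies those of Part 2, so we may use \eqref{Lap} and $\dot v=O(t^{-2})$. By \eqref{dv}, $t(W(t,\cdot)-\Pi_{\min})$ converges uniformly if and only if $tv(t)$ has a finite limit $v_\infty$, and the limit is then $v_\infty\chi$. By Taylor's formula,
\[
\ell((1+\eta)t)-\ell(t)=\eta\,tv(t)+O(\eta^2),
\]
uniformly for large $t$. So $tv(t)\to v_\infty$ if and only if $\ell(\lambda t)-\ell(t)\to v_\infty\log\lambda$ for every $\lambda>1$. By \eqref{Lap}, this says that $\widehat N(1/t)$ is regularly varying with index $\sqrt2v_\infty+3/2$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, this holds if and only if $N$ is regularly varying with the same index. Equivalently, $M$ is regularly varying with index $\alpha=2\sqrt2v_\infty+3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGX} M.~Alfaro, T.~Giletti and D.~Xiao. The Bramson correction in the Fisher-KPP equation: from delay to advance. arXiv:2410.07715.
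\bibitem{AHR} J.~An, C.~Henderson and L.~Ryzhik. Front location determines convergence rate to traveling waves. arXiv:2307.09523.
\bibitem{BBD} J.~Berestycki, \'E.~Brunet and B.~Derrida. Exact solution and precise asymptotics of a Fisher-KPP type front. \emph{J. Phys. A} 51, 2018.
\bibitem{BBHR} J.~Berestycki, \'E.~Brunet, S.~C.~Harris and M.~I.~Roberts. Vanishing corrections for the position in a linear model of FKPP fronts. \emph{Comm. Math. Phys.} 349, 2017.
\bibitem{BBP} J.~Berestycki, \'E.~Brunet and S.~Penington. Global existence for a free boundary problem of Fisher-KPP type. \emph{Nonlinearity} 32, 2019.
\bibitem{BPT} J.~Berestycki, S.~Penington and O.~Tough. Convergence and front position for an FKPP-type free boundary problem. arXiv:2511.23457.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bramson} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44(285), 1983.
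\bibitem{BNR} A.~Buonocore, A.~G.~Nobile and L.~M.~Ricciardi. A new integral equation for the evaluation of first-passage-time probability densities. \emph{Adv. Appl. Probab.} 19, 1987.
\bibitem{CCS} X.~Chen, J.~Chadam and D.~Saunders. Higher-order regularity of the free boundary in the inverse first-passage problem. \emph{SIAM J. Math. Anal.} 54, 2022. arXiv:2112.10918.
\bibitem{DFPS} A.~De Masi, P.~A.~Ferrari, E.~Presutti and N.~Soprano-Loto. Hydrodynamics of the $N$-BBM process. In \emph{Stochastic Dynamics Out of Equilibrium}, Springer, 2019.
\bibitem{EvS} U.~Ebert and W.~van Saarloos. Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts. \emph{Physica D} 146, 2000.
\bibitem{Graham} C.~Graham. Precise asymptotics for Fisher-KPP fronts. \emph{Nonlinearity} 32, 2019.
\bibitem{HN} F.~Hamel and N.~Nadirashvili. Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$. \emph{Arch. Ration. Mech. Anal.} 157, 2001.
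\bibitem{LY} P.~Li and S.-T.~Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156, 1986.
\bibitem{NRR} J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik. Refined long time asymptotics for Fisher-KPP fronts. arXiv:1607.08802.
\bibitem{Patterson} R.~Patterson. Convergence rates to traveling waves for an FKPP model with nonlinear advection. arXiv:2609.03084.
\bibitem{Peskir} G.~Peskir. On integral equations arising in the first-passage problem for Brownian motion. \emph{J. Integral Equations Appl.} 14, 2002.
\bibitem{Zhang} M.~Zhang. Sharp asymptotics for the KPP equation with some front-like initial data. arXiv:2505.10580.
\end{thebibliography}
\end{document}
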